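\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\Int}{\mathrm{int}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title{Heegaard genus, torus amalgamations, and regluing along level surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=W\cup_T V$, where $T$ is a torus and $W$ is a knot exterior in a homology sphere, and let $N$ be the Dehn filling of $V$ along the slope of a Seifert surface in $W$. Tao Li proved that the Heegaard genera satisfy $g(M)\ge g(N)$. We give a short proof, which uses only a generic Morse function on $M$ and works whenever $b_1(W)=1$. Either $N$ is obtained from $M$ by cutting and regluing along level surfaces, or the inequality follows from a count of critical points.
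\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

A degree-one map between closed orientable 3-manifolds is surjective on fundamental groups, so it cannot increase their rank. It has long been expected that Heegaard genus behaves in the same way.

\begin{conjecture}\label{Qgenus}
The Heegaard genera of closed orientable 3-manifolds satisfy $g(M)\ge g(N)$ whenever $M$ maps to $N$ with degree one.
\end{conjecture}

Work of Haken and Waldhausen reduces the conjecture to maps that pinch a submanifold $W$ onto a handlebody and are homeomorphisms elsewhere, see \cite[Section 1]{Li}. Li \cite[Theorem 1.3]{Li} proved the inequality when $W$ is a knot exterior in a homology sphere. The purpose of this paper is to give a short and elementary proof of his theorem.

Let $W$ be a compact connected orientable 3-manifold whose boundary is a torus $T$. The kernel of $H_1(T;\mathbb{Q})\to H_1(W;\mathbb{Q})$ is spanned by a unique slope $\lambda$. For a knot exterior in a homology sphere, $b_1(W)=1$ and $\lambda$ is the slope of a Seifert surface. So the following statement contains Li's theorem.

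\begin{theorem}\label{Tmain}
Let $M=W\cup_T V$ be a compact connected orientable 3-manifold, where $T=\partial W$ is a torus and $b_1(W)=1$. Let $N=\hT\cup_T V$, where $\hT$ is a solid torus with meridian $\lambda$. Then $g(M)\ge g(N)$.
\end{theorem}

We allow $M$ to have boundary. In particular, $M$ may be the exterior of a satellite knot and $W$ the exterior of its companion, in which case $N$ is the exterior of the pattern knot. The tunnel number $t(k)$ of a knot $k$ is one less than the Heegaard genus of its exterior, and a connected sum is a satellite with either summand as pattern. Thus one recovers the following results.

\begin{corollary}[Li \cite{Li}]
If $k\subset S^3$ is a satellite knot with pattern knot $k'$, then $t(k)\ge t(k')$.
\end{corollary}

\begin{corollary}[Schirmer \cite{Schi}]
Any two knots in $S^3$ satisfy $t(k_1\# k_2)\ge\max\{t(k_1),t(k_2)\}$.
\end{corollary}

Li's proof, which builds on Schirmer's, untelescopes a minimal genus splitting of $M$, positions $T$ by a theorem of Bachman, Schleimer and Sedgwick \cite{BSS}, and constructs surfaces in $\hT$ that imitate those in $W$. Most of the work lies in arranging that the new surfaces, together with the old ones in $V$, still cut out compression bodies. This is controlled by ordered systems of annuli and dual disks, and non-separating surfaces require a second construction.

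We work instead with a Morse function on $M$, and we ask nothing of $T$ beyond general position. Cutting and regluing along level surfaces does not change the critical points, so it requires no verification in $V$. If all level surfaces in $W$ separate, repeated use of one lemma on compression bodies (Lemma~\ref{Lkey}) reglues $W$ into $\hT$. If one of them does not separate, we fill both $V$ and $W$ with solid tori and count critical points.

The plan of leaving $V$ untouched comes from \cite{Schi,Li}, and our division into cases follows \cite{Li}. The idea of regluing along level surfaces, by induction over a tree, is due to Scharlemann and Schultens \cite[Theorem 5.1 and Proposition 5.2]{SS}. They used it for submersions with planar level surfaces, in order to bound the width of a satellite knot. Our Lemma~\ref{Lbranch} is an analogue for level surfaces of any genus, with Lemma~\ref{Lkey} in place of their study of unknotted graphs. No result of these papers is used below. We rely only on basic Morse theory \cite{Mi} and handle theory.

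\section{Morse functions and level surfaces}\label{SMorse}

\begin{notation}
Manifolds are compact and oriented, and $I=[0,1]$. We pass freely between the smooth and topological categories. For a surface $S$, possibly empty or disconnected, $g(S)$ is the total genus of its components, and $S$ is planar if $g(S)=0$.
\end{notation}

Let $Y$ be a connected 3-manifold whose boundary components are divided into two possibly empty sets $\partial_0Y$ and $\partial_1Y$. Heegaard surfaces are required to separate $\partial_0Y$ from $\partial_1Y$. A Morse function $f\colon Y\to I$ is required to have $f^{-1}(i)=\partial_iY$ for $i=0,1$, and no critical points on $\partial Y$. We fix an arbitrary such division of $\partial M=\partial N$, so our proof applies to each of the usual conventions for the genus of a manifold with boundary.

If $f$ has $c_i$ critical points of index $i$, set
\[
c(f)=c_1+c_2-c_0-c_3 .
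\]

\begin{lemma}\label{Lgenus}
The minimum of $c(f)$ over all Morse functions on $Y$ is $2g(Y)-2+\frac12\chi(\partial Y)$.
\end{lemma}

\begin{proof}
The handles of a Morse function can be attached in order of index \cite[Section 4]{Mi}, and the surface $\Sigma$ that then separates the 0- and 1-handles from the 2- and 3-handles is a Heegaard surface. Every Heegaard surface arises in this way. We have
\[
\chi(\Sigma)=\chi(\partial_0Y)+2c_0-2c_1=\chi(\partial_1Y)+2c_3-2c_2 ,
\]
and hence $c(f)=2g(\Sigma)-2+\frac12\chi(\partial Y)$.
\end{proof}

From now on, $f$ is a Morse function on $M$ that minimizes $c(f)$. By Lemma~\ref{Lgenus}, Theorem~\ref{Tmain} will follow once we find a Morse function $f'$ on $N$ with $c(f')\le c(f)$.

After a small perturbation, $f$ has no critical point on $T$, the restriction $h=f|_T$ is a Morse function, and the critical points of $f$ and $h$ all have different values. Choose $0=t_0<t_1<\dots<t_n=1$, regular for both $f$ and $h$, so that each $[t_i,t_{i+1}]$ contains at most one of these critical values. We call the components of the surfaces $W\cap f^{-1}(t_i)$ \textbf{level surfaces}, and their boundary components \textbf{level curves}. The level surfaces cut $W$ into \textbf{pieces}, namely the components of the manifolds $W\cap f^{-1}[t_i,t_{i+1}]$. The \textbf{faces} of a piece are the level surfaces that it contains.

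The level curves cut $T$ into disks, annuli and pairs of pants. Since these are planar, some level curve is essential in $T$. The essential level curves are disjoint, so they have a common slope, which we denote by $s$.

\begin{definition}
Let $Z$ be a 3-manifold. To \textbf{reglue} $Z$ along a properly embedded surface $F$ is to cut along $F$ and glue back by an orientation-preserving homeomorphism of $F$ that fixes $\partial F$ pointwise. The result has the same boundary as $Z$. If $C$ is a 3-manifold with $\partial C=\partial Z$ as oriented surfaces, we say that $Z$ \textbf{can be reglued into} $C$ along given disjoint surfaces if some regluing along them is homeomorphic to $C$ by a map that is the identity on the boundary.
\end{definition}

\begin{lemma}\label{Lreglue}
If $W$ can be reglued into $\hT$ along level surfaces, then $g(M)\ge g(N)$.
\end{lemma}

\begin{proof}
We may take the gluing maps to be diffeomorphisms that are the identity near $T$. Extend them by the identity over the closed surfaces $f^{-1}(t_i)$. Then $N$ is obtained by gluing the manifolds $f^{-1}[t_i,t_{i+1}]$ together by new maps. The restrictions of $f$ fit together into a Morse function on $N$ with the same critical points as $f$.
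\end{proof}

\section{Compression bodies}\label{Scompression}

We use compression bodies whose positive boundary need not be closed, as in \cite{CG}, and we count the vertical boundary as part of the negative boundary.

\begin{definition}
A \textbf{compression body} is a 3-manifold $C$ obtained from $F\times I$, where $F$ is a nonempty connected surface, by attaching 2- and 3-handles away from $F\times\{0\}$. We write $\partial_+C=F\times\{0\}$ and $\partial_-C=\overline{\partial C\setminus\partial_+C}$. Dually, $C$ is a connected manifold obtained from $S\times I$ by attaching 0- and 1-handles away from $S\times\{0\}=\partial_-C$. The surface $S$ may be empty or disconnected, and it may have disk and sphere components.
\end{definition}

\begin{remark}\label{Rproperty}
We need two standard properties.
\begin{enumerate}
\item If a compression body $C'$ is glued to $C$ by identifying $\partial_+C'$ with a subsurface of $\Int(\partial_-C)$, the union is a compression body with positive boundary $\partial_+C$. Indeed, we have added only a collar and further 2- and 3-handles.
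\item Given an oriented surface $S$ and an integer $k$, a compression body with $\partial_-C=S$ and $g(\partial_+C)=k$ exists if and only if $k\ge g(S)$. It is unique up to an orientation-preserving homeomorphism that is the identity on $S$. Indeed, handle slides and cancellations put $C$ in the following form: a ball, joined to each component of $S\times I$ by one 1-handle, with $k-g(S)$ further 1-handles attached to the ball.
\end{enumerate}
\end{remark}

\begin{lemma}\label{Lpiece}
Every piece $X$ is a compression body in which $\partial_+X$ is one of the faces of $X$.
\end{lemma}

\begin{proof}
We are free to replace $f$ by $1-f$. Let $F$ denote the union of the lower faces of $X$, once this choice has been made.

Suppose first that $X$ contains no critical point of $h$. We may assume that the critical point of $f$ in $X$, if there is one, has index 2 or 3. A gradient-like vector field tangent to $T$ shows that $X$ is $F\times I$ with at most one handle attached, of index 2 or 3.

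Now suppose that $X$ contains a critical point $p$ of $h$, and hence none of $f$. We may assume that $f$ increases at $p$ in the direction pointing out of $W$. There is a vector field $\xi$ on $X$ with $df(\xi)>0$ that points out of $W$ along $X\cap T$. A suitable vector exists at $p$ by assumption, at any other point of $X\cap T$ we can tilt a vector tangent to $T$, and a partition of unity combines the local choices. Every flow line of $\xi$ enters $X$ through $F$ and leaves transversely through the rest of $\partial X$. The time it spends in $X$ is a continuous function on $F$ that vanishes exactly on $\partial F$. So $X$ is the region under the graph of this function, and $(X,F)\cong(F\times I,F\times\{0\})$.

In both cases $F$ is nonempty and connected, because $X$ is.
\end{proof}

The next lemma is our main tool. The splitting constructed in its proof is a relative version of the standard Heegaard splitting of a product, compare \cite{ST}.

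\begin{lemma}\label{Lkey}
Let $Z=A\cup_F B$, where $A$ and $B$ are compression bodies with $\partial_+A=\partial_+B=F$. Let $C$ be a compression body with $\partial C=\partial Z$ as oriented surfaces. If $\partial_+C$ is disjoint from one of $\partial_-A$ and $\partial_-B$, then $Z$ can be reglued into $C$ along $F$.
\end{lemma}

\begin{proof}
Write $P=\partial_-A$, $Q=\partial_-B$ and $S=\partial_-C$. By symmetry, we may assume that $P\subset\Int(S)$. We first split $C$ into compression bodies $A'$ and $B'$ with negative boundaries $P$ and $Q$.

View $C$ as $S\times I$ with 0- and 1-handles attached on the side of $S\times\{1\}$. One component $Q_0$ of $Q$ contains $\partial_+C$, and the other components $Q_1,\dots,Q_m$ lie in $\Int(S)$. For $1\le j\le m$, choose a disk $D_j\subset\Int(Q_j)$ such that $D_j\times\{1\}$ misses the handles. The vertical tube $D_j\times I$ joins $Q_j$ to $Q_0$. Let $B'$ be the union of these tubes and a thin collar of $Q$. Then $B'$ is a compression body with $\partial_-B'=Q$, and $F'=\partial_+B'$ has genus $g(Q)$.

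Let $A'=\overline{C\setminus B'}$ and $S'=S\setminus\bigcup_j\Int(D_j)$. Removing a collar does not change a manifold, so $A'$ is homeomorphic, fixing $P$, to $S'\times I$ together with the 0- and 1-handles of $C$. Every component of $\overline{S'\setminus P}$ has a boundary circle that is not in $P$: either a component of $\partial S$ or some $\partial D_j$. So the surface $S'$ is built from $P$ by attaching 0- and 1-handles only. Therefore $S'\times I$, and with it $A'$, is built from $P\times I$ by attaching 0- and 1-handles. As $A'$ is connected, it is a compression body with $\partial_-A'=P$ and $\partial_+A'=F'$.

Remark~\ref{Rproperty}(2), applied to $B$, gives $g(F)\ge g(Q)=g(F')$. After stabilizing the splitting $C=A'\cup_{F'}B'$, we may assume that $g(F')=g(F)$. The same remark now gives orientation-preserving homeomorphisms $\alpha\colon A\to A'$ and $\beta\colon B\to B'$ that are the identity on $P$ and $Q$ respectively. The homeomorphism $\beta^{-1}\alpha$ of $F$ fixes $\partial F$ pointwise. If we use it to glue $A$ to $B$, then $\alpha\cup\beta$ is a homeomorphism from the result to $C$, and it is the identity on the boundary.
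\end{proof}

\section{Separating surfaces}\label{Ssep}

Throughout this section we assume that every level surface separates $W$, so that the pieces are glued together in the pattern of a tree. We will show that $W$ can be reglued into $\hT$ along level surfaces.

Give each piece a compression body structure as in Lemma~\ref{Lpiece}. Call a piece \textbf{essential} if it contains an essential level curve. Let $X_0$ be any essential piece, which we regard as the root of the tree, and let $E$ be an annulus of slope $s$ in the interior of the surface $X_0\cap T$. For a level surface $F$, let $W_F$ be the closure of the component of $W\setminus F$ that does not contain $\Int(X_0)$, and let $T_F=W_F\cap T$. Then $\partial W_F=F\cup T_F$. The surface $T_F$ is planar, since it is disjoint from $E$.

\begin{lemma}\label{Lbranch}
Each $W_F$ can be reglued, along level surfaces other than $F$, into a compression body with positive boundary $F$.
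\end{lemma}

\begin{proof}
We use induction on the number of pieces in $W_F$. Let $X$ be the piece of $W_F$ that contains $F$, and let $F_1,\dots,F_k$ ($k\ge0$) be its other faces. Then $W_F=X\cup W_{F_1}\cup\dots\cup W_{F_k}$. By induction, we may assume that each $W_{F_i}$ is already a compression body with positive boundary $F_i$. If $\partial_+X=F$, we are done by Remark~\ref{Rproperty}(1).

Otherwise we may suppose that $\partial_+X=F_1$. By Remark~\ref{Rproperty}(1),
\[
A=W_{F_1}\qquad\text{and}\qquad B=X\cup W_{F_2}\cup\dots\cup W_{F_k}
\]
are compression bodies with positive boundary $F_1$. Since $T_F$ is planar, Remark~\ref{Rproperty}(2) provides a compression body $C$ with $\partial_-C=T_F$ and $g(\partial_+C)=g(F)$. The connected surfaces $\partial_+C$ and $F$ have the same genus and the same oriented boundary, so we may identify them. Then $\partial C=\partial W_F$, and $\partial_+C=F$ is disjoint from $\partial_-A$. By Lemma~\ref{Lkey}, $W_F$ can be reglued into $C$ along $F_1$.
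\end{proof}

Apply Lemma~\ref{Lbranch} to every face of $X_0$, and let $F_0=\partial_+X_0$. This reglues $W$ into a manifold
\[
W'=A\cup_{F_0}B ,
\]
where $A$ comes from $W_{F_0}$, and $B$ comes from $X_0$ and the submanifolds $W_F$ at its other faces. Both are compression bodies with positive boundary $F_0$, again by Remark~\ref{Rproperty}(1). The surface $\partial_-A=T_{F_0}$ is planar and disjoint from $E$. In each of the following two cases, one more regluing turns $W'$ into $\hT$.

\vspace{8pt}
\noindent
\textbf{Case (a)}. Some essential piece has a positive boundary of genus at least one.
\vspace{8pt}

Take this piece as $X_0$. By Remark~\ref{Rproperty}(2), there is a compression body $A_0$ with $g(\partial_+A_0)=g(F_0)$ whose negative boundary is the disjoint union of $\partial_-A$ and a torus. Fill this torus with a solid torus $J$. By the two parts of Remark~\ref{Rproperty}, we may identify $A_0\cup J$ with $A$.

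Now identify $J$, preserving orientation, with a tubular neighborhood of the core of $\hT$. The product $C=\overline{\hT\setminus J}$ is a compression body with $\partial_+C=\partial J$, and it has the same boundary as $A_0\cup_{F_0}B$. Since $\partial J$ is disjoint from $\partial_-B$, Lemma~\ref{Lkey} reglues $A_0\cup_{F_0}B$ into $C$ along $F_0$. Putting $J$ back, we have reglued $W'$ into $\hT$.

\vspace{8pt}
\noindent
\textbf{Case (b)}. The slopes $s$ and $\lambda$ have intersection number $\pm1$.
\vspace{8pt}

Take any essential piece as $X_0$. The annulus $E$ is longitudinal in $\hT$, so $\hT\cong E\times I$ is a compression body with positive boundary $E$. Since $E$ is disjoint from $\partial_-A$, Lemma~\ref{Lkey} reglues $W'$ into $\hT$ along $F_0$.

\begin{claim*}
At least one of Cases (a) and (b) occurs.
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose that $\partial_+X$ is planar for every essential piece $X$. For such a piece, $H_1(\partial_+X)$ is generated by level curves and maps onto $H_1(X)$, with integer coefficients. So the image of $H_1(X)$ in $H_1(W)$ consists of multiples of $[s]$.

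The inessential level curves bound disks in $T$, any two of which are nested or disjoint. Choose a simple closed curve $\mu\subset T$ that misses these disks, is transverse to the level curves, and has intersection number one with $s$. The level curves cut $\mu$ into arcs whose endpoints lie on essential level curves. So $\mu$ lies in a connected union $W_0$ of essential pieces. These are glued along connected surfaces in the pattern of a tree, so their first homology groups generate $H_1(W_0)$, by the Mayer--Vietoris sequence. Hence $[\mu]=k[s]$ in $H_1(W)$ for some integer $k$. The primitive class $[\mu]-k[s]\in H_1(T)$ therefore has slope $\lambda$, and its intersection number with $s$ is one.
\end{proof}

By Lemma~\ref{Lreglue}, this proves Theorem~\ref{Tmain} when every level surface separates $W$.

\section{Non-separating surfaces}\label{Snonsep}

It remains to treat the case that some level surface $F$ does not separate $W$. Intersection with $F$ is then a nonzero homomorphism $H_1(W;\mathbb{Q})\to\mathbb{Q}$, and it is injective because $b_1(W)=1$. It vanishes on $[s]$, since a level curve can be pushed off $F$. Thus $s=\lambda$.

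We first extend $h$ over $\hT$ by capping its level curves with disks. The level curves cut $T$ into surfaces that contain at most one critical point of $h$ each. Each of these can be identified with the lateral surface of a standard solid in $\mathbb{R}^3$, in such a way that $h$ becomes the height function. The solid is a half-ball, a vertical cylinder or a solid letter Y, either way up, and the rest of its boundary consists of horizontal disks. Glue the solids along these disks. The result is a union of balls glued along disks, and its boundary is $T$, so it is a solid torus. Every level curve bounds a disk in it, so its meridian is $s=\lambda$, and we may identify it with $\hT$. The height functions give a function $u\colon\hT\to(0,1)$ with the following properties:
\begin{enumerate}
\item $u|_T=h$, and $u$ has no critical points;
\item as one moves into $\hT$, the function $u$ increases at each local minimum of $h$ and decreases at each local maximum of $h$.
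\end{enumerate}

\begin{lemma}\label{Lcount}
There are Morse functions $f_V$ on $V\cup_T\hT$ and $f_W$ on $W\cup_T\hT$ with
\[
c(f_V)+c(f_W)=c(f).
\]
\end{lemma}

\begin{proof}
Let $Y$ be $V$ or $W$, and let $G$ be the continuous function on $Y\cup_T\hT$ given by $f$ on $Y$ and by $u$ on $\hT$. We obtain $f_Y$ by smoothing $G$ along $T$.

At a critical point $p$ of $h$, both $f$ and $u$ have nonzero normal derivative. On each side of $T$, take the collar given by a transverse vector field along which $G$ has derivative $\pm1$ near these points. This gives coordinates $(y,r)\in T\times(-\delta,\delta)$ in which, near each $(p,0)$, either
\[
G=h(y)\pm r\qquad\text{or}\qquad G=h(y)\pm|r| .
\]
In the second case we call $p$ a \emph{crease} for $Y$. Since $G$ is smooth on each side of $T$, we can write $G=h(y)+r\,a(y,r)+|r|\,b(y,r)$, where $a$ and $b$ are smooth and $(a,b)$ is equal to $(\pm1,0)$ or $(0,\pm1)$ near each $(p,0)$.

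Define $f_Y$ by replacing $|r|$ in this formula with a smooth positive function $\rho(r)$ that equals $|r|$ for $|r|\ge\varepsilon$ and whose only critical point is a nondegenerate minimum at $0$. For $|r|\le\varepsilon$, the derivative of $f_Y$ in the direction of $T$ is $dh+O(\varepsilon)$. So, if $\varepsilon$ is small, any critical point in this region lies near some $(p,0)$, where $f_Y$ is $h(y)\pm r$ or $h(y)\pm\rho(r)$. Thus $f_Y$ is a Morse function whose critical points are those of $f|_Y$ and one at each crease. The index at a crease $p$ is the index of $p$ for $h$ if the sign is $+$, and is one greater if the sign is $-$. It is therefore 1 or 2 if $p$ is a saddle of $h$. By property (2) of $u$, it is 0 if $p$ is a minimum and 3 if $p$ is a maximum.

At each critical point $p$ of $h$, the function $f$ increases into one of $V$ and $W$ and decreases into the other. Since we use the same function $u$ in both fillings, $p$ is a crease for exactly one of $V$ and $W$. Hence
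\[
c(f_V)+c(f_W)-c(f)=\#\{\text{saddles of }h\}-\#\{\text{extrema of }h\}=-\chi(T)=0 .\qedhere
\]
\end{proof}

The closed manifold $W\cup_T\hT$ is the filling of $W$ along $\lambda$. Its first Betti number is one, so its Heegaard genus is at least one, and Lemma~\ref{Lgenus} gives $c(f_W)\ge0$. By Lemma~\ref{Lcount}, $f_V$ is a Morse function on $N$ with $c(f_V)\le c(f)$. Hence $g(N)\le g(M)$ in this case too, and the proof of Theorem~\ref{Tmain} is complete. \qed

\begin{thebibliography}{9}

\bibitem{BSS} D. Bachman, S. Schleimer and E. Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 171--194.

\bibitem{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{Li} T. Li, \emph{Heegaard genus, degree-one maps, and amalgamation of 3-manifolds}, arXiv:2007.14534.

\bibitem{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

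\bibitem{SS} M. Scharlemann and J. Schultens, \emph{3-manifolds with planar presentations and the width of satellite knots}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3781--3805; arXiv:math/0304271.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. \textbf{295} (1993), 549--564.

\bibitem{Schi} T. Schirmer, \emph{A lower bound on tunnel number degeneration}, Algebr. Geom. Topol. \textbf{16} (2016), 1279--1308.

\end{thebibliography}

\end{document}
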